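\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\biboptions{sort&compress}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newproof{pf}{Proof}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{frontmatter}

\title{A graph-based approximation scheme for\\weighted clique partitions in unit disk graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimum clique partition problem asks to divide the vertices of a graph into as few cliques as possible. In its weighted version, each clique costs as much as its heaviest vertex. For unit disk graphs, the known approximation schemes handle only the unweighted version, and they need the coordinates of the disks or the lengths of the edges. With adjacencies alone, or with weights, the best known factor is $2+\eps$, due to Pirwani and Salavatipour, who left open the existence of a PTAS in either case.
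We answer both questions with one algorithm: a PTAS for the weighted problem that reads only the adjacencies of the graph.
Its main ingredient is an exact algorithm that finds $k$ disjoint cliques of maximum total profit in an $n$-vertex unit disk graph in $(kn)^{O(k^2)}$ time, again without a geometric model. This algorithm performs purely combinatorial local improvements, and the disks appear only in its analysis.
\end{abstract}

\begin{keyword}
approximation algorithms; clique partition; local improvement; unit disk graph.
\end{keyword}

\end{frontmatter}

\section{Introduction}

A graph $G=(V,E)$ on $n$ vertices is a \emph{unit disk graph} if it has a \emph{model}, that is, a placement of its vertices in the plane in which two vertices are adjacent exactly when their distance is at most $1$.

A \emph{clique} is a set of pairwise adjacent vertices, and a \emph{clique partition} is a partition of $V$ into cliques. Given positive vertex weights, the \emph{cost} of a clique is the largest weight in it, and the cost of a partition is the sum of the costs of its cliques. The \emph{weighted clique partition problem} asks for a partition of minimum cost. With unit weights, it is the \emph{minimum clique partition problem}, also called clique cover.

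In a wireless network, a clique partition groups the devices into clusters whose members can all communicate directly. The problem is \textbf{NP}-hard for unit disk graphs, even with unit weights~\cite{cerioli}. As in~\cite{sub5}, we call an algorithm \emph{geometric} if its input is a model, and \emph{graph-based} if its input consists of the adjacencies (and weights) only. The distinction matters, since recognizing unit disk graphs is \textbf{NP}-hard~\cite{breu}, and hence so is finding a model. A graph-based algorithm, in contrast, can always be run when a model is available.

\paragraph*{Previous algorithms}
Cerioli et al.~\cite{cerioli} gave a geometric $3$-approximation for unit weights. Dumitrescu and Pach~\cite{dp} and Pirwani and Salavatipour~\cite{ps} obtained polynomial-time approximation schemes (PTASs) for that case. The first is geometric, and the second needs the length of every edge. Both rest on a theorem of Capoyleas, Rote and Woeginger~\cite{crw}, by which some optimal partition consists of cliques with disjoint convex hulls. In a region of bounded size, one can therefore find an optimal partition by enumerating separating lines. The same theorem underlies the geometric subexponential algorithm of Koana, Purohit and Suchan~\cite{kps}.

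This approach breaks down in two situations. Without metric information, one cannot tell on which side of a line a vertex lies. With weights, the cliques of an optimal partition need not be separable at all. Pirwani and Salavatipour~\cite{ps} gave a graph-based $(2+\eps)$-approximation for the weighted problem, and they left two questions open:
\begin{enumerate}[(i)]
\item Is there a graph-based PTAS for the minimum clique partition problem?
\item Is there a PTAS for the weighted problem, even a geometric one?
\end{enumerate}
To our knowledge, $2+\eps$ has remained the best factor in both settings.

For independent sets and dominating sets, graph-based PTASs have long been known~\cite{nhk}. There, an optimal solution in a bounded region has a bounded number of vertices and can be found by brute force. A clique has no such short description. For example, the vertices of a regular $2t$-gon of diameter slightly above $1$ form $2^t$ maximal cliques. A single maximum clique can still be found in polynomial time, with a model~\cite{ccj} or without one~\cite{rs} (see~\cite{faster} for recent progress on the running time). However, a PTAS must decide exactly, for every fixed $k$, whether the graph can be partitioned into $k$ cliques. We know of no earlier graph-based polynomial algorithm for this, even for $k=3$.

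\paragraph*{Our contribution}
We answer both questions affirmatively. In Section~\ref{s:ptas}, we give a deterministic graph-based $(1+\eps)$-approximation for the weighted clique partition problem that runs in polynomial time for every fixed $\eps>0$ (Theorem~\ref{thm:ptas}). It relies on the exact algorithm of Section~\ref{s:packing}, which finds $k$ disjoint cliques of maximum total profit in $(kn)^{O(k^2)}$ time (Theorem~\ref{thm:packing}). The profit of a vertex may depend on which of the $k$ cliques receives it.

Our method resembles the one by which da Fonseca, de Figueiredo, Pereira de S\'a and Machado~\cite{sub5} obtained efficient approximations with factor below $5$ for dominating sets. Their graph-based algorithm makes local replacements that can be tested from adjacencies alone. Their analysis then looks at the \emph{witnesses} that prevent further replacements, and uses planar geometry to limit how these can be arranged. Our method differs in two main ways. We maintain one solution for every small set of witnesses, instead of a single solution. Also, our geometric lemmas, given in Section~\ref{s:links}, concern the directions of non-edges instead of disk packings. They show that the improvements can only stop at an optimum.

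We borrow several ideas. Guessing a few colored vertices in order to shrink the color lists of the others is common in coloring algorithms, such as that of Ho\`ang et al.~\cite{hoang}. Recombining two solutions optimally through a bipartite graph is the optimized crossover of Aggarwal, Orlin and Tai~\cite{aot} and Balas and Niehaus~\cite{bn}. Keeping the description of a subproblem small by halving it at every split goes back to the treewidth approximation of Robertson and Seymour~\cite{gm13}. Finally, the reduction to bounded regions in Section~\ref{s:ptas} follows~\cite{nhk,ps}.

\section{Crossing links} \label{s:links}

This section contains all the geometry in the paper. Let $G=(V,E)$ be a unit disk graph. For the purposes of the analysis, we fix a model of $G$ and identify each vertex with its point. After shrinking the model slightly, no distance equals $1$, so small perturbations do not change the graph. We may thus assume that the points are distinct and that no two distinct pairs of them span parallel (or equal) lines.

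We begin with a standard fact.

\begin{lem} \label{l:cells}
For every integer $r\ge0$, the vertices within distance $r$ in $G$ of a given vertex can be partitioned into at most $(3r+1)^2$ cliques.
\end{lem}
\begin{pf}
These vertices lie in a square of side $2r$. The square is covered by $(3r+1)^2$ half-open grid cells of side $2/3$, and each cell has diameter less than~$1$.\qed
\end{pf}

Fix a positive integer $k$, and call $1,\ldots,k$ \emph{colors}. A \emph{token} is a pair $(v,i)$ formed by a vertex and a color. It stands for the decision to put $v$ in the $i$-th clique. We say that this token is \emph{on} $v$, and on any vertex set containing $v$. Two tokens \emph{clash} if they have the same color and their vertices are distinct and non-adjacent. A set $W$ of tokens \emph{blocks} a token $t$ if some member of $W$ clashes with $t$. Otherwise, $t$ is \emph{$W$-free}. When a set of tokens is used to block others, we call its members \emph{witnesses}. Witnesses are allowed to clash with each other.

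A \emph{link} is an ordered pair $(s,t)$ of clashing tokens, called its \emph{source} and its \emph{target}. If $s=(p,i)$ and $t=(q,i)$, then the link has color $i$, \emph{ends} $p$ and $q$, and \emph{vector} $p-q$. Note that $\|p-q\|>1$. A set of witnesses \emph{cuts} a link if it blocks the target of that link.

A \emph{frame} consists of two distinct lines through the origin, neither of them parallel to a segment between two vertices. The lines bound four open wedges, which form two pairs of opposite wedges. We number these pairs $1$ and $2$. The \emph{class} of a link is the number of the pair that contains its vector. Any two wedges from different pairs have exactly one boundary ray in common. If $d$ is the unit vector along that ray, then for all $u$ in one of the two wedges and $u'$ in the other,
\begin{equation} \label{eq:cone}
d=\alpha u+\beta u' \quad\text{for some } \alpha,\beta>0.
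\end{equation}
To see this, apply a linear map that turns the wedges into quadrants. We also use the following consequence of the identity $2\ip{x}{x-y}=\|x\|^2-\|y\|^2+\|x-y\|^2$:
\begin{equation} \label{eq:closer}
\text{if } \|y\|\le\|x\| \text{ and } y\ne x, \text{ then } \ip{x}{x-y}>0.
\end{equation}

The next lemma says that a few witnesses suffice to keep links of different classes from meeting, no matter how many links there are.

\begin{lem} \label{l:cross}
Fix a frame, and let $\cA$ and $\cB$ be sets of links. There are a set $A$ of sources of links in $\cA$ and a set $B$ of sources of links in $\cB$, with $|A|,|B|\le32k^2$, that have the following property. If $\lambda\in\cA$ and $\mu\in\cB$ have different classes and a common end, then $A$ cuts $\lambda$ or $B$ cuts $\mu$.
\end{lem}
\begin{pf}
Call $(\lambda,\mu,v)$ a \emph{crossing} if $\lambda\in\cA$ and $\mu\in\cB$ have different classes and $v$ is an end of both. The \emph{type} of a crossing records, for each of its two links, the color, the wedge containing the vector, and whether $v$ is the vertex of the source or of the target. There are $k^2$ choices for the colors, $8$ for the wedges and $4$ for the roles of $v$, hence at most $32k^2$ types.

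Consider a type that occurs, and let $d$ be the unit vector along the common ray of its two wedges. Among the crossings of this type, choose $(\lambda_0,\mu_0,v_0)$ with $\ip{v_0}{d}$ maximum. Put the source of $\lambda_0$ in $A$ and the source of $\mu_0$ in $B$.

Suppose that $(\lambda,\mu,v)$ is a crossing of this type such that $A$ does not cut $\lambda$ and $B$ does not cut $\mu$. We claim that $\ip{u}{v-v_0}>0$ for some $u$ in the wedge of $\lambda$. There are two cases.

\smallskip

(i) \textbf{The target of $\boldsymbol\lambda$ is on $\boldsymbol v$.} Then the target of $\lambda_0$ is on $v_0$. Let $p_0$ be the other end of $\lambda_0$. The source of $\lambda_0$ does not clash with the target of $\lambda$, so $\|p_0-v\|\le1<\|p_0-v_0\|$. By~(\ref{eq:closer}), $\ip{p_0-v_0}{v-v_0}>0$. We take $u=p_0-v_0$, the vector of $\lambda_0$.

\smallskip

(ii) \textbf{The source of $\boldsymbol\lambda$ is on $\boldsymbol v$.} Then the source of $\lambda_0$ is on $v_0$. Let $q$ be the other end of $\lambda$. Again the source of $\lambda_0$ does not clash with the target of $\lambda$, so $\|v_0-q\|\le1<\|v-q\|$. By~(\ref{eq:closer}), $\ip{v-q}{v-v_0}>0$. We take $u=v-q$, the vector of $\lambda$.

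\smallskip

The same argument gives a vector $u'$ in the wedge of $\mu$ with $\ip{u'}{v-v_0}>0$. By~(\ref{eq:cone}), $\ip{d}{v-v_0}>0$, which contradicts the choice of $v_0$.\qed
\end{pf}

Our last geometric lemma will allow us to discard about half of a set $W$ of witnesses. For each token $t$ blocked by $W$, choose a witness $s\in W$ of the same color whose vertex is farthest from the vertex of $t$. Then $s$ clashes with $t$, and we call $(s,t)$ the \emph{principal link} of $t$. Given a frame and $j\in\{1,2\}$, let $W^{(j)}\subseteq W$ be the set of sources of the principal links of class $j$.

\begin{lem} \label{l:halve}
For every set $W$ of witnesses, there is a frame such that $|W^{(j)}|\le|W|/2+6k$ for $j=1,2$.
\end{lem}
\begin{pf}
For each witness that is the source of some principal link, fix one such link as its \emph{representative}. A line is parallel to at most one segment between vertices, and hence to the vectors of at most $2k$ representatives. Fix the first line of the frame. Rotate the second line through a half turn, starting from the first, and give number $1$ to the pair of wedges it has swept. The number of representatives of class $1$ grows from none to all, in steps of at most $2k$. So there is a frame in which each class has at most $|W|/2+2k$ representatives.

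A member of $W^{(j)}$ whose representative is not of class $j$ is the source of principal links of both classes. It remains to show that there are at most $4k$ such witnesses. Let $(p,i)$ be one of them, and let $u$ and $u'$ be the vectors of two of its principal links of different classes. For any other witness $(p',i)\in W$, the definition of principal link and~(\ref{eq:closer}) give $\ip{u}{p-p'}>0$ and $\ip{u'}{p-p'}>0$. By~(\ref{eq:cone}), $p$ is the unique maximizer of $\ip{\cdot}{d}$ among the vertices of the witnesses of color $i$, where $d$ is the unit vector along one of the four rays of the frame. Thus there are at most four such witnesses of each color.\qed
\end{pf}

\section{Polynomial-time packing of $k$ cliques} \label{s:packing}

A \emph{packing} is a set of tokens that contains no clashing pair and at most one token on each vertex. In other words, it describes $k$ disjoint, possibly empty, cliques. In this section, every token has a nonnegative \emph{profit}, and we look for a packing of maximum total profit. Lemma~\ref{l:split} gives the structural property on which the method depends, and Section~\ref{s:alg} turns it into an algorithm.

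Given a set $W$ of witnesses, let $F_W$ be the graph on $V$ in which two vertices are joined if a $W$-free token on one clashes with a $W$-free token on the other. The vertex sets of the connected components of $F_W$ are the \emph{$W$-components}. They can be computed from the adjacencies of $G$. Since $W$-free tokens on different $W$-components never clash, the best packing of $W$-free tokens can be chosen separately on each $W$-component.

We call $W$ \emph{small} if $|W|\le c$, where $c=334k^2$. The following lemma splits the problem on a $W$-component into two independent problems, each again described by a small set of witnesses.

\begin{lem} \label{l:split}
Let $W$ be small, let $K$ be a $W$-component with $|K|\ge2$, and let $O$ be a packing of $W$-free tokens on $K$. Then $K$ is the disjoint union of two (possibly empty) sets $K_1,K_2$, and there are small sets $W_1,W_2$, such that the following hold for $j=1,2$:
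\begin{enumerate}[(a)]
\item the $W_j$-free tokens on $K_j$ form a proper subset of the $W$-free tokens on~$K$;
\item every token of $O$ on $K_j$ is $W_j$-free;
\item no $W_1$-free token on $K_1$ clashes with a $W_2$-free token on $K_2$;
\item $K_j$ is a union of $W_j$-components.
\end{enumerate}
\end{lem}
\begin{pf}
Fix the frame given by Lemma~\ref{l:halve} for $W$. Extend $O$ to a maximal set $T$ of pairwise non-clashing $W$-free tokens on $K$. (The set $T$ may have several tokens on one vertex.) Let $S=T\cup W$. By the choice of $T$:
\begin{itemize}
\item[(P1)] every token of $T$ is $S$-free;
\item[(P2)] every token on $K$ that is not in $T$ is blocked by $S$.
\end{itemize}
Since $K$ is connected in $F_W$ and $|K|\ge2$, two $W$-free tokens on $K$ clash. One of them, say $t^*$, is not in $T$. By maximality, $t^*$ clashes with some $s^*\in T$.

\smallskip

\textbf{The two sides.} Let $\cA$ be the set of all links whose source is in $S$. Their targets may be on any vertex of $G$. Apply Lemma~\ref{l:cross} with both families equal to $\cA$, and let $N$ be the union of $\{s^*\}$ and the two sets obtained. Then $N\subseteq S$ and $|N|\le64k^2+1$.

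Call a link of $\cA$ \emph{intact} if its target is $N$-free. By Lemma~\ref{l:cross}, intact links of different classes have no common end. Let $V_2$ be the set of ends of the intact links of class $2$, and let $V_1=V\setminus V_2$. Then:
\begin{itemize}
\item[(P3)] both ends of an intact link of class $j$ lie in $V_j$.
\end{itemize}
We set $K_j=K\cap V_j$. On each side, only part of $W$ is still needed:
\begin{itemize}
\item[(P4)] every $(N\cup W^{(j)})$-free token on $V_j$ is $W$-free.
\end{itemize}
Indeed, let $t$ be an $N$-free token on $V_j$ that is blocked by $W$. Its principal link belongs to $\cA$ and is intact, so it has class $j$ by (P3). The source of this link is therefore in $W^{(j)}$, and $W^{(j)}$ blocks $t$.

\smallskip

\textbf{The new witnesses.} Two tokens outside $T$ may still clash across the two sides, so further witnesses are required. For $j=1,2$, let $\cB_j$ be the set of links whose source is an $N$-free token on $V_{3-j}$ and whose target is on $V_j$. Let $A_j$ and $B_j$ be the sets given by Lemma~\ref{l:cross} for the families $\cA$ and $\cB_j$. Define
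$$M=N\cup A_1\cup A_2 \qquad\text{and}\qquad W_j=M\cup W^{(j)}\cup B_j.$$
Note that $M\cup W^{(j)}\subseteq S$. Each $W_j$ is small, because
$$|W_j|\le(128k^2+1)+(c/2+6k)+32k^2\le c/2+167k^2=c.$$

The essential property of these sets is the following:
\begin{itemize}
\item[(P5)] no $W_j$-free token on $K_j$ clashes with an $M$-free token on $V_{3-j}$.
\end{itemize}
Suppose, to the contrary, that $t$ is a $W_j$-free token on $K_j$, that $t'$ is an $M$-free token on $V_{3-j}$, and that they clash. Both tokens are $N$-free. Neither is in $T$, since otherwise $(t,t')$ or $(t',t)$ would be an intact link with one end on each side, against (P3).

We next show that $S$ blocks both tokens. For $t$, this follows from (P2), and the same holds for $t'$ if it is on $K$. If $t'$ is not on $K$, then $W$ blocks it, because $t$ is $W$-free by (P4) and $K$ is a $W$-component. Hence $\cA$ contains links $(s,t)$ and $(s',t')$, and both are intact. By (P3), the first has class $j$ and the second has class $3-j$.

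The link $(t',t)$ belongs to $\cB_j$. It shares an end with each of $(s,t)$ and $(s',t')$, and its class differs from the class of one of them. By Lemma~\ref{l:cross}, either $A_j$ blocks one of $t$ and $t'$, or $B_j$ blocks $t$. This is impossible, since $A_j\subseteq M\subseteq W_j$ and $B_j\subseteq W_j$. So (P5) holds.

\smallskip

\textbf{Verification.} For (a), every $W_j$-free token on $K_j$ is $W$-free by (P4). The inclusion is proper because $s^*\in W_j$ clashes with $t^*$.

For (b), let $t\in O$ be on $K_j$. By (P1), $t$ is $(M\cup W^{(j)})$-free. A member $b$ of $B_j$ is an $N$-free token on $V_{3-j}$. If it clashed with $t$, then $(t,b)$ would be an intact link with one end on each side, against (P3). Hence $t$ is $W_j$-free.

Statement (c) follows from (P5), since $M\subseteq W_2$.

For (d), suppose that a $W_j$-free token $t$ on $K_j$ clashes with a $W_j$-free token $t'$ that is not on $K_j$. By (P5), $t'$ is on $V_j$, and hence on $V_j\setminus K$. By (P4), both tokens are $W$-free. This gives an edge of $F_W$ leaving $K$, a contradiction.\qed
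\end{pf}

\subsection{Graph-based algorithm} \label{s:alg}

The sets $K_1$ and $K_2$ in Lemma~\ref{l:split} depend on the model, and the algorithm never identifies them. It tries all pairs $W_1,W_2$, and recombines the corresponding solutions in the best possible way. For every small $W$, it keeps a packing $P_W$ of $W$-free tokens.

\begin{enumerate}[(1)]
\item For each small $W$, compute the $W$-components. Initialize $P_W$ with one most profitable $W$-free token on each single-vertex $W$-component that has a $W$-free token.

\item For each triple $W,W_1,W_2$ of small sets and each $W$-component $K$:
\begin{enumerate}
\item[(2a)] Let $Z$ be the set of $W$-free tokens on $K$ that belong to $P_{W_1}\cup P_{W_2}$.
\item[(2b)] Compute a most profitable packing $Q\subseteq Z$.
\item[(2c)] If $Q$ has larger profit than the part of $P_W$ on $K$, replace that part by $Q$.
\end{enumerate}

\item Repeat step (2) until it has been executed $kn$ times, and return $P_\emptyset$.
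\end{enumerate}

Step (2c) keeps $P_W$ a packing of $W$-free tokens, because $K$ is a $W$-component. To carry out step (2b), join two tokens of $Z$ if they clash or are on the same vertex. The packings contained in $Z$ are the independent sets of this graph. The graph is bipartite, with parts $Z\cap P_{W_1}$ and $Z\setminus P_{W_1}$, since each part is contained in a packing. A most profitable independent set is therefore found by one minimum cut computation.

Let $W$ be small and let $K$ be a $W$-component. The \emph{size} of the pair $(W,K)$ is the number of $W$-free tokens on $K$. The pair is \emph{solved} if the part of $P_W$ on $K$ has maximum profit among all packings of $W$-free tokens on $K$. A solved pair remains solved, since replacements only increase the profit. We call each execution of step (2) a \emph{round}.

\begin{lem} \label{l:rounds}
After $r$ rounds, every pair $(W,K)$ of size at most $r$ is solved.
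\end{lem}
\begin{pf}
Pairs with $|K|=1$ are solved by step (1), and they include all pairs of size $0$. We proceed by induction on $r$. Let $(W,K)$ have size at most $r$, with $|K|\ge2$. Let $O$ be a most profitable packing of $W$-free tokens on $K$, and take $K_1,K_2,W_1,W_2$ from Lemma~\ref{l:split}.

Consider the moment in round $r$ when $W,W_1,W_2$ and $K$ are examined, and let $Q_j$ be the part of $P_{W_j}$ on $K_j$. By (d), $K_j$ is a union of $W_j$-components. By (a), each of them forms with $W_j$ a pair of size at most $r-1$, and this pair is already solved. So $Q_j$ is a most profitable packing of $W_j$-free tokens on $K_j$. By (b), its profit is at least that of the part of $O$ on $K_j$.

By (c) and the disjointness of $K_1$ and $K_2$, the set $Q_1\cup Q_2$ is a packing. By (a), it is contained in $Z$. Hence the packing $Q$ found in step (2b) is at least as profitable as $O$, and $(W,K)$ is solved after step (2c).\qed
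\end{pf}

No pair has size greater than $kn$, and every token is $\emptyset$-free. The packing returned is therefore optimal. There are at most $(kn+1)^c$ small sets, so the algorithm makes at most $kn^2(kn+1)^{3c}$ minimum cut computations, each on $O(n)$ nodes. We have proved the following.

\begin{thm} \label{thm:packing}
Given the adjacencies of a unit disk graph with $n\ge2$ vertices, an integer $k\ge1$, and a nonnegative profit for placing each vertex in each of $k$ cliques, one can find $k$ disjoint cliques of maximum total profit with $(kn)^{O(k^2)}$ arithmetic operations.
\end{thm}

\section{Achieving a $(1+\eps)$-approximation} \label{s:ptas}

We return to clique partitions. Let $w(v)>0$ be the weight of vertex $v$. For $X\subseteq V$, let $\opt(X)$ be the minimum cost of a clique partition of $G[X]$. The function $\opt$ is monotone under inclusion, and it is additive over disjoint sets with no edges between them. Every induced subgraph of $G$ is a unit disk graph, so the previous results apply to it.

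We first solve the problem exactly when the number of cliques is bounded.

\begin{lem} \label{l:bounded}
Given the adjacencies of $G$, the weights, a set $X\subseteq V$ and an integer $k$, one can find in $n^{O(k^2)}$ time a cheapest partition of $X$ into at most $k$ cliques, or report that none exists.
\end{lem}
\begin{pf}
We may assume $k\le n$. Enumerate all vectors $(b_1,\ldots,b_k)$ whose entries are vertex weights or $0$. For each of them, give token $(v,i)$ profit $1$ if $w(v)\le b_i$ and profit $0$ otherwise, and apply Theorem~\ref{thm:packing} to $G[X]$. The maximum profit equals $|X|$ if and only if $X$ can be partitioned into $k$ possibly empty cliques of costs at most $b_1,\ldots,b_k$, respectively. Among the vectors for which this happens, take one of minimum sum.\qed
\end{pf}

With weights, an optimal partition of a bounded region may use many cliques. However, a bounded number suffices to come close to the optimum. This observation is due to Pirwani and Salavatipour~\cite{ps}, and we prove it in the form we need.

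\begin{lem} \label{l:few}
Let $0<\delta<1$, and suppose that $X$ can be partitioned into at most $m$ cliques. Then $X$ has a partition into at most $m+\lceil m\ln(m/\delta)\rceil$ cliques whose cost is at most $(1+\delta)\opt(X)$.
\end{lem}
\begin{pf}
Let $C_1,C_2,\ldots$ be the cliques of an optimal partition, with costs $a_1\ge a_2\ge\cdots$, and let $t_j=\sum_{i\ge j}a_i$. The union of the cliques $C_i$ with $i\ge j$ can be repartitioned into at most $m$ cliques, each of cost at most $a_j$. Optimality gives $t_j\le ma_j$, and so $t_{j+1}=t_j-a_j\le(1-1/m)t_j$.

Let $h=\lceil m\ln(m/\delta)\rceil$. If there are at most $h$ cliques, we are done. Otherwise, keep $C_1,\ldots,C_h$ and repartition the rest into at most $m$ cliques. The new cliques cost at most
$$m\,a_{h+1}\le m\,t_{h+1}\le m\,e^{-h/m}\opt(X)\le\delta\opt(X)$$
in total.\qed
\end{pf}

Given $0<\eps\le1$, let $\delta=\eps/3$, and let $R$ be the least positive integer such that $(1+\delta)^R>(3R+1)^2$. Set
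$$m=(3R+1)^2 \qquad\text{and}\qquad k=m+\lceil m\ln(m/\delta)\rceil.$$
Then $R=O(\eps^{-1}\log(2/\eps))$ and $k=O(\eps^{-2}\log^3(2/\eps))$. The algorithm starts with $U=V$ and proceeds as follows.

\begin{enumerate}[(1)]
\item Choose a heaviest vertex $v\in U$. For $r=0,\ldots,R$, let $X_r$ be the set of vertices within distance $r$ of $v$ in $G[U]$.

\item For each $r$, use Lemma~\ref{l:bounded} to find a cheapest partition of $X_r$ into at most $k$ cliques. Let $z_r$ be its cost.

\item Choose $r<R$ with $z_{r+1}\le(1+\delta)z_r$. Output the cliques of the partition of $X_{r+1}$, and remove $X_{r+1}$ from $U$.

\item If $U\neq\emptyset$, return to step (1).
\end{enumerate}

By Lemma~\ref{l:cells}, each $X_r$ can be partitioned into at most $m\le k$ cliques. Hence the partitions in step (2) exist, and $z_R\le m\,w(v)$ by the choice of $v$. An index $r$ as in step (3) also exists. Otherwise, since $z_0=w(v)$, we would have $z_R>(1+\delta)^Rw(v)>m\,w(v)$. Each iteration removes at least one vertex, so the algorithm outputs a clique partition after at most $n$ iterations.

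It remains to bound the cost. Call the set $X_r$, for the index $r$ chosen in step (3), the \emph{inner set} of the iteration. By Lemma~\ref{l:few}, the cliques output in that iteration cost
$$z_{r+1}\le(1+\delta)z_r\le(1+\delta)^2\opt(X_r).$$
All neighbors of $X_r$ in $U$ belong to $X_{r+1}$ and are removed with it. So the inner sets $Y_1,Y_2,\ldots$ of the successive iterations are disjoint and have no edges between them. The total cost is therefore at most
$$(1+\delta)^2\sum_i\opt(Y_i)=(1+\delta)^2\opt\Big(\bigcup_iY_i\Big)\le(1+\eps)\opt(V).$$

This establishes our main result.

\begin{thm} \label{thm:ptas}
For every $0<\eps\le1$, given the adjacencies and vertex weights of a unit disk graph with $n\ge2$ vertices, one can find a clique partition of cost at most $1+\eps$ times the minimum in $n^{O(\eps^{-4}\log^6(2/\eps))}$ time.
\end{thm}

\section{Conclusion and open problems} \label{s:conclusion}

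The clique partition problem in unit disk graphs has a PTAS, with or without weights, and no geometric information is needed to run it. Since the unweighted problem is \textbf{NP}-hard and its optimum is an integer at most $n$, there is no fully polynomial scheme unless \textbf{P}=\textbf{NP}.

Our running times are far from practical, and we made no attempt to optimize the constants. The exponent $O(k^2)$ in Theorem~\ref{thm:packing} comes from Lemma~\ref{l:cross}, which spends witnesses on every pair of colors. We do not know whether $O(k)$ witnesses suffice. In the spirit of~\cite{sub5}, one may also ask whether some factor below $2$ can be reached by a graph-based algorithm in near-linear time.

Finally, our guarantees assume that the input is a unit disk graph. On any other graph, the algorithm of Section~\ref{s:alg} still returns $k$ disjoint cliques, but it cannot tell whether they are optimal. For a single clique, the algorithm of Raghavan and Spinrad~\cite{rs} either finds an optimum or correctly reports that the input is not a unit disk graph. It would be interesting to obtain the same behavior for every fixed~$k$.

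\end{document}
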